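\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Homotopy Types of Derived Equivalent Posets]
{On the Homotopy Types of Derived Equivalent Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\two}{\mathbf{2}}
\newcommand{\wh}{\widehat}
\newcommand{\wtE}{\widetilde{E}}
\newcommand{\sm}{\setminus}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\hh}{H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
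\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Finite posets with equivalent derived categories of sheaves over a
field $k$ are known to have the same Betti numbers over $k$. We study
how much more of the homotopy type of the order complex is preserved.

When $k$ has characteristic $p>0$, we show that the whole $p$-local
stable homotopy type is a derived invariant. In particular, so are the
Steenrod operations, the $p$-torsion in homology and the rational Betti
numbers.

In the other direction, we construct derived equivalences which change
the homotopy type. We deduce that over $\bQ$, the homotopy invariants
of a simply connected order complex which survive derived equivalence
are exactly those of its rational homotopy type. Over any field, the
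double suspensions of two connected polyhedra are realized by derived
equivalent posets if and only if they are stably equivalent at the
characteristic.

We give an example of two simply connected posets which are derived
equivalent over every field and have different $2$-local homotopy
types.
\end{abstract}

\maketitle

\section{Introduction}

A finite poset $X$ gives rise to a polyhedron, its order complex, and
to a triangulated category, the bounded derived category $\Db(X)$ of
sheaves of finite dimensional vector spaces over a field $k$.
Ladkani~\cite{Ladkani08} asked when two posets have equivalent derived
categories, and looked for properties which such posets must share.
The topological ones on his list are the Betti numbers over $k$ and the
Euler characteristic. The lexicographic sums with which he produced
derived equivalences leave the order complex unchanged.

We ask which homotopy invariants of the order complex are derived
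invariants. The known ones come from the Hochschild complex of the
incidence algebra, which is the cochain algebra of the order
complex~\cite{Cibils89,GerstenhaberSchack83} and is preserved by
derived equivalence~\cite{Keller03,Rickard91}. In characteristic zero,
a theorem of Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW}
recovers the rational homotopy type from this algebra. In
characteristic $p$ the algebra knows much less; on a suspension it
knows only the Betti numbers.

We prove three results. First, posets which are derived equivalent over
a field of characteristic $p$ have the same $p$-local stable homotopy
type (Theorem~\ref{t:stable}). Second, over $\bQ$ nothing beyond the
rational homotopy type is preserved: two simply connected polyhedra are
joined by a chain of homotopy equivalences and derived equivalences of
posets if and only if they are rationally equivalent
(Theorem~\ref{t:rational}). Third, for double suspensions the stable
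homotopy type at the characteristic is the complete answer over every
field, and a single derived equivalence is enough
(Theorem~\ref{t:double}). For arbitrary simply connected polyhedra in
characteristic $p$ we obtain a necessary condition and a sufficient
one, but not a complete answer.

Section~2 collects the notation and a few elementary facts. In
Section~3 we lift exceptional objects from characteristic $p$ to the
sphere spectrum and compute the center of the lifted category in two
ways. The lifting continues that of Rickard~\cite{RickardLift} for
tilting complexes over complete local rings. Versions of particular
derived equivalences with general coefficients were studied
in~\cite{GrothStovicek,LadkaniUniv}. The converse results are proved in
Section~4, by means of a spherical twist~\cite{SeidelThomas01}, and in
Section~5, by moving an object along a long poset with the Serre
functor.

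\section{Preliminaries}

\subsection{Posets and polyhedra}
All posets are finite and all polyhedra are compact. Homotopical terms
applied to a poset refer to its order complex. We fix a field $k$ of
characteristic $p \geq 0$. Unless stated otherwise, (co)chains have
coefficients in $k$, and \emph{acyclic} means nonempty with vanishing
reduced homology over $k$.

As in~\cite{Ladkani08}, a subset of a poset is \emph{closed} if it is a
lower set and \emph{open} if it is an upper set. We put
$\bar{x} = \{y : y \leq x\}$ and $U_x = \{y : y \geq x\}$. A sheaf on
$X$ is a functor from $X$ to finite dimensional vector spaces, or
equivalently a module over the incidence algebra $kX$.

\begin{defn}
We write $X \sim Y$ if $\Db(X)$ and $\Db(Y)$ are equivalent as
triangulated categories. We denote by $\approx$ the equivalence
relation on polyhedra generated by homotopy equivalence and by the
pairs of order complexes of posets $X \sim Y$.
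\end{defn}

Thus a homotopy invariant of polyhedra is a derived invariant of posets
precisely when it is constant on the classes of $\approx$.

By~\cite{Bondal90}, $X \sim Y$ if and only if $\Db(X)$ is generated by
a strongly exceptional collection $\{E_y\}_{y \in Y}$ whose
endomorphism algebra is $kY$. No linearity has to be assumed here.
Indeed, the images $E_y$ of the indecomposable projectives under an
equivalence have as endomorphism rings finite extensions of $k$. Their
degrees are the diagonal entries of a triangular matrix of the Euler
form, which is unimodular, so they equal $1$.

\subsection{Sheaves and functors}
For a convex subset $C \subseteq X$, let $k_C$ be the constant sheaf on
$C$ extended by zero. The indecomposable projectives, indecomposable
injectives and simples are $P_x = k_{U_x}$, $I_x = k_{\bar{x}}$ and
$S_x = k_{\{x\}}$.

An order preserving map $f : X \to Y$ induces the inverse image $f^*$
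and its derived left and right adjoints $f_!$ and $f_*$. We have
$f_! P_x = P_{f(x)}$, and for open subsets $U, V \subseteq X$,
\begin{equation}
\label{e:open}
\RHom(k_U, k_V) = C^*(U, U \sm V), \qquad
(f_! k_U)(y) = C_*\bigl(U \cap f^{-1}(\bar{y})\bigr).
\end{equation}
If $f$ is the inclusion of a subposet, then $f_!$ and $f_*$ are fully
faithful. The extension by zero is $f_!$ for an open subset and $f_*$
for a closed one.

\begin{lemma}
\label{l:pullback}
If the preimage under $f$ of every interval $[y,y']$ of $Y$ is acyclic,
then $f^*$ is fully faithful.
\end{lemma}
\begin{proof}
By~\eqref{e:open}, $(f_! f^* P_y)(y') = C_*(f^{-1}[y,y'])$. Hence the
counit $f_! f^* \to \Id$ is invertible on the projectives.
\end{proof}

We denote the Serre functor of any $\Db(X)$ by $\nu$. It satisfies
\begin{equation}
\label{e:serre}
(\nu G)(x) = \RHom(G, P_x)^{\vee}, \qquad \nu P_x = I_x, \qquad
\nu f_! \simeq f_* \nu .
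\end{equation}
For a chain with $n$ elements, $\nu^{n+1} \simeq [n-1]$ as complexes of
bimodules~\cite{MiyachiYekutieli01}. The Serre functor of a product of
posets is the tensor product of those of the factors.

\subsection{Bounded posets}
A poset is \emph{bounded} if it has the form $\wh{C}$, obtained from a
poset $C$ by adding a least element $0$ and a greatest element $1$.
Since $S_0$ is the cone of $k_{C \cup \{1\}} \to P_0$, we get
from~\eqref{e:open}
\begin{equation}
\label{e:ext}
\Ext^{m+2}_{\wh{C}}(S_0, S_1) = \widetilde{\hh}^m(C).
\end{equation}

Let $\two$ be the chain $0 < 1$, and define $C^+$ by
$\wh{C^+} = \wh{C} \times \two$. It consists of the cylinder
$C \times \two$ and a cone point on each end, hence
$C^+ \simeq \Sigma C$.

We write objects of $\Db(L \times \two)$ as arrows $(G_0 \to G_1)$. The
inverse Serre functor in the second variable is then
\begin{equation}
\label{e:theta}
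\theta(G_0 \to G_1) = \bigl(\fib(G_0 \to G_1) \to G_0\bigr).
\end{equation}

\subsection{Localization}
A map is a \emph{$k$-equivalence} if it induces an isomorphism on
homology over $k$. Polyhedra $K, K'$ are \emph{stably $k$-equivalent}
if there is a $k$-equivalence $\Sigma^m K \to \Sigma^m K'$ for some
$m$. This means that their suspension spectra have equivalent
localizations at $p$; for $p=0$ it means that their Betti numbers
agree. For simply connected $K$ we write $K_{(p)}$ for the localization
at $p$, which is the rationalization when $p=0$.

\begin{lemma}
\label{l:moore}
Let $K, K'$ be simply connected polyhedra.
\begin{enumerate}
\item[(a)] If there is a $k$-equivalence $K \to K'$, then up to
homotopy $K'$ is obtained from $K$ by attaching finitely many cones on
acyclic polyhedra, one after another.
\item[(b)] If $K_{(p)} \simeq K'_{(p)}$, then there are
$k$-equivalences $K \to K'' \leftarrow K'$ with $K''$ a simply
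connected polyhedron.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K \to T$ be a map to a simply connected space, and let
$g \in \pi_j(T,K)$, $j \geq 2$, have finite order $n$ invertible in
$k$. View $g$ as a map from $S^{j-1}$ to the homotopy fiber. It extends
to the acyclic Moore space $A = S^{j-1} \cup_n e^j$. Hence $K \to T$
extends to the simply connected space $K \cup CA$, and $g$ dies in
$\pi_j(T, K \cup CA)$.

For (a), take $T = K'$. The group $\hh_*(K',K;\bZ)$ is finite, of order
invertible in $k$. Let $g \neq 0$ lie in its lowest nonzero degree,
where homology and homotopy agree. Attaching the cone replaces this
group by its quotient by $g$, so we conclude by induction on its order.

For (b), take $T = K_{(p)}$. After any number of such attachments the
map to $T$ is still a localization, so all its relative homotopy
classes have finite order invertible in $k$. We may therefore compress
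the map $K' \to K'_{(p)} \simeq T$ into the enlarged $K$ one cell at a
time, attaching a cone for each obstruction.
\end{proof}

\section{Topological invariants of derived equivalence}

\subsection{Sheaves of spectra}
We use the language of~\cite{LurieHA}. Until Theorem~\ref{t:cochains},
$k$ is a finite field and $W$ is its ring of Witt vectors. Let $R$ be
the \'etale extension of the $p$-complete sphere spectrum $\bS_p$ with
$\pi_0 R = W$, see~\cite[Theorem~7.5.0.6]{LurieHA}. It is a connective
commutative ring spectrum, free of finite rank over $\bS_p$, with maps
$R \to W \to k$. We write $C^*(X;R)$ for the associative $R$-algebra of
maps from the order complex of $X$ to $R$.

Let $\cC = \Fun(X, \Mod_R)$. Call an object \emph{perfect} if its
values are perfect $R$-modules. As $X$ is finite, $\RHom$ between
perfect objects is a perfect module and commutes with base change. By
Nakayama's lemma applied to the lowest homotopy group of the cone, a
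map of perfect modules is an equivalence if it becomes one over $k$.

\subsection{Lifting exceptional objects}

\begin{prop}
\label{p:lift}
Let $\overline{E} \in \Db(X)$ satisfy
$\RHom(\overline{E},\overline{E}) = k$. Then there is a perfect
$E \in \cC$ with $k \otimes_R E \simeq \overline{E}$.
\end{prop}
\begin{proof}
We first lift to $W$, as in~\cite{RickardLift}. Represent
$\overline{E}$ by a bounded complex of projectives, and lift its terms
and its differential $d$ to $WX$. If $d^2 \equiv 0$ modulo $p^n$, then
$p^{-n} d^2$ reduces to a cocycle of degree $2$ in the endomorphism
complex of $\overline{E}$. This cocycle is the coboundary of some $h$,
and $d - p^n h$ squares to zero modulo $p^{n+1}$. In the limit we
obtain a perfect complex $\wtE$ over $WX$, and $\RHom(\wtE,\wtE) = W$
by Nakayama's lemma.

For $M \in \Mod_W$, put $M\wtE = M \otimes_W \wtE$. The functor
$M \mapsto M\wtE$ is fully faithful and preserves limits, so its image
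is closed under extensions and limits. We claim that
\begin{equation}
\tag{$\star$}\label{e:star}
\parbox{0.82\textwidth}{if $M$ is $j$-connective, the fiber of the
counit $W \otimes_R (M\wtE) \to M\wtE$ has the form $M'\wtE$ with $M'$
$(j+2)$-connective.}
\end{equation}
Let $\Lambda = W \otimes_R W$. The cone of $R \to W$ is $2$-connective,
so $\pi_0 \Lambda = W$ and $\pi_1 \Lambda = 0$. The fiber in question
is therefore $\tau_{\geq 2}\Lambda \otimes_W M\wtE$. The Postnikov
tower of $\Lambda$ presents it as the limit of a tower with layers
$(\pi_i\Lambda)[i] \otimes_W M\wtE$, $i \geq 2$. The ring $\Lambda$
acts on $\pi_i \Lambda$ through $\pi_0\Lambda = W$, so the left and
right $W$-structures of $\pi_i\Lambda$ agree. Each layer thus has the
form $M_i\wtE$ with $M_i$ $(i+j)$-connective, and~\eqref{e:star}
follows.

We now construct a tower $\dots \to F_1 \to F_0$ in $\cC$ and
compatible maps $q_n : W \otimes_R F_n \to \wtE$ with fiber $N_n\wtE$,
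where $N_n$ is $(n+2)$-connective. Let $F_0$ be $\wtE$ viewed over $R$
and $q_0$ the counit; this is allowed by~\eqref{e:star}.

Suppose $F_n$ is given. The connecting map $\wtE \to N_n[1]\wtE$ is an
element of $\pi_0(N_n[1]) = 0$. Hence there is a retraction
$r : W \otimes_R F_n \to N_n\wtE$, and $q_n$ identifies $\fib(r)$ with
$\wtE$. Let $F_{n+1}$ be the fiber of the adjoint map
$F_n \to N_n\wtE$. The map $r$ factors as
\[
W \otimes_R F_n \longrightarrow W \otimes_R (N_n\wtE)
\longrightarrow N_n\wtE .
\]
The octahedral axiom and~\eqref{e:star} give a fiber sequence
\[
W \otimes_R F_{n+1} \xrightarrow{\,q_{n+1}\,} \wtE \longrightarrow
N'\wtE
\]
with $N'$ $(n+4)$-connective, and we put $N_{n+1} = N'[-1]$.

The connectivity of the maps $F_{n+1} \to F_n$ and $q_n$ tends to
infinity. So $E = \lim F_n$ is bounded below and
$W \otimes_R E \simeq \wtE$. Finally, a bounded below $R$-module whose
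base change to $W$ is perfect is itself perfect: lift generators of the
lowest homotopy group, pass to the cone, and use induction on the
length of a finite free model over $W$.
\end{proof}

\subsection{The center}
The \emph{center} of $\cC$ is the algebra $\End(\Id_{\cC})$, computed
among the $R$-linear functors which preserve colimits.

\begin{prop}
\label{p:center}
Let $\{E_y\}_{y \in Y}$ be perfect objects of $\cC$ whose reductions to
$k$ form a generating strongly exceptional collection with endomorphism
algebra $kY$. Then the center of $\cC$ is equivalent to $C^*(Y;R)$ as
an associative $R$-algebra.
\end{prop}
\begin{proof}
For $V \subseteq Y$, let $\cC_V$ be the localizing subcategory
generated by the $E_y$ with $y \in V$, and let $i_V : \cC_V \to \cC$ be
the inclusion. Put $\cZ_V = \End(i_V)$. Under restriction of functors,
the $\cZ_V$ form a contravariant diagram of associative $R$-algebras.
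As a module, $\cZ_V = \RHom(\pi_V, \Id)$, where $\pi_V$ is the
composition of $i_V$ with its right adjoint.

By Nakayama's lemma, $\RHom(E_y,E_y) = R$ and $\RHom(E_y,E_{y'}) = 0$
unless $y' \leq y$. List the elements $y_1, \dots, y_n$ of $V$ in an
order extending that of $Y$. Put $\lambda_0 = \Id$, and let $\lambda_t$
be the cone of the evaluation map
\[
\RHom(E_{y_t}, \lambda_{t-1}(-)) \otimes_R E_{y_t} \longrightarrow
\lambda_{t-1}.
\]
Then $\lambda_n$ takes values in the right orthogonal of $\cC_V$, and
$\pi_V$ is the fiber of $\Id \to \lambda_n$. Identify the functors
under consideration with their kernels in
$\Fun(X^{op} \times X, \Mod_R)$. The formula shows that the kernel of
$\pi_V$ is perfect and that its formation commutes with base change.

For $V = Y$ the reduction of $\lambda_n$ vanishes, so $\lambda_n = 0$
and $\cC_Y = \cC$. Thus $\cZ_Y$ is the center.

For any $V$, the module $\cZ_V$ is perfect, and $k \otimes_R \cZ_V$ is
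the object defined in the same way over $k$. Over $k$, the subcategory
corresponding to $V$ is the derived category of $kV$, so this object is
the Hochschild complex of $kV$. Computed with the bar resolution
relative to the idempotents, the latter is the simplicial cochain
complex of $V$~\cite{GerstenhaberSchack83}. Hence
$k \otimes_R \cZ_V \simeq C^*(V;k)$, compatibly with restriction.

Let $\sigma$ run over the nonempty chains of $Y$. We deduce that the
maps
\[
R \longrightarrow \cZ_\sigma, \qquad
\cZ_Y \longrightarrow \lim\nolimits_{\sigma} \cZ_\sigma
\]
are equivalences. Indeed, they are maps of perfect modules, and over
$k$ they express that a simplex is contractible and that the order
complex is the homotopy colimit of its simplices. Since $R$ is the
initial $R$-algebra, the diagram $\sigma \mapsto \cZ_\sigma$ is
constant. Its limit is $C^*(Y;R)$.
\end{proof}

\begin{theorem}
\label{t:cochains}
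If $X \sim Y$ over a finite field, then $C^*(X;R) \simeq C^*(Y;R)$ as
associative $R$-algebras.
\end{theorem}
\begin{proof}
Lift the images of the $P_y$ in $\Db(X)$ by Proposition~\ref{p:lift}.
Apply Proposition~\ref{p:center} to these lifts, and also to lifts of
the $P_x$, $x \in X$.
\end{proof}

\subsection{Derived invariants}
The field $k$ is again arbitrary.

\begin{theorem}
\label{t:stable}
If $X \sim Y$, then the order complexes of $X$ and $Y$ are stably
$k$-equivalent.
\end{theorem}
\begin{proof}
For $p=0$ this is the invariance of Betti numbers~\cite{Ladkani08}, so
let $p>0$.

We reduce to a finite field. Consider the complexes of projectives
$E_y$ realizing the equivalence, the basis of their endomorphism
algebra, the homotopies giving its multiplication table, and the
finitely many cones and homotopy equivalences which build the $P_x$
from the $E_y$. All these are defined over a finitely generated subring
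of $k$. After inverting one element of this subring, the cohomology of
each complex $\Hom^{\bullet}(E_y,E_{y'})$ is free on the given basis,
and so commutes with base change. Reducing modulo a maximal ideal, we
get $X \sim Y$ over a finite field of characteristic $p$.

By Theorem~\ref{t:cochains}, $C^*(X;\bS_p)^{\oplus r} \simeq
C^*(Y;\bS_p)^{\oplus r}$, where $r$ is the rank of $R$ over $\bS_p$.
The homotopy category of perfect $\bS_p$-modules has split idempotents,
and its morphism groups are finitely generated over $\bZ_p$. It
therefore has the Krull--Schmidt property, so we may cancel $r$ and
then the summand $\bS_p$ of a base point. Dualizing, we obtain an
equivalence between the $p$-completions of $\Sigma^\infty X$ and
$\Sigma^\infty Y$. It is an element of
$[\Sigma^\infty X, \Sigma^\infty Y] \otimes \bZ_p$, hence congruent
modulo $p$ to a stable map. That map is an isomorphism on homology
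modulo $p$.
\end{proof}

\begin{cor}
If $X \sim Y$ over a field of characteristic $p>0$, then $X$ and $Y$
have the same homology over $\bZ_{(p)}$, and in particular the same
rational Betti numbers. Their cohomologies modulo $p$ are isomorphic as
modules over the Steenrod algebra.
\end{cor}

In characteristic zero, a stronger statement follows from known
results.

\begin{prop}
\label{p:char0}
Let $k = \bQ$. If $K \approx K'$ are simply connected, then they have
the same rational homotopy type.
\end{prop}
\begin{proof}
The Hochschild complex is a derived invariant as a dg
algebra~\cite{Keller03,Rickard91}, and for a poset it is
quasi-isomorphic to the cochain algebra~\cite{GerstenhaberSchack83}.
Hence $C^*(K)$ and $C^*(K')$ are quasi-isomorphic as associative dg
algebras. For simply connected spaces of finite type, this implies
rational homotopy equivalence~\cite{CPRW}.
\end{proof}

\section{Derived equivalences via homology spheres}

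\subsection{Changing the gluing}
Let $X$ and $M$ be posets. A \emph{family} $V = \{V_x\}_{x \in X}$ in
$M$ consists of open subsets of $M$ with $V_x \supseteq V_{x'}$
whenever $x \leq x'$. It defines a poset $X \cup_V M$, the disjoint
union of $X$ and $M$ with the additional relations $x < m$ for
$m \in V_x$.

The next lemma adapts to our setting the arguments
of~\cite{BarotLenzing03} and~\cite[\S4]{Ladkani08}.

\begin{lemma}
\label{l:glue}
Let $\Phi$ be a $k$-linear autoequivalence of $\Db(M)$.
\begin{enumerate}
\item[(a)] Let $V, V'$ be families with isomorphisms
$\Phi k_{V_x} \simeq k_{V'_x}$ which respect the inclusions. Then
$X \cup_V M \sim X \cup_{V'} M$.
\item[(b)] Let $Z \subseteq M$ be closed and $U \subseteq M$ open, with
$\Phi k_Z \simeq k_U$. Then adding to $M$ a maximal point above $Z$,
or a minimal point below $U$, gives derived equivalent posets.
\end{enumerate}
\end{lemma}
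\begin{proof}
For $m \in M$, let $G_m$ be the extension by zero of $\Phi^{-1}P_m$ to
the first of the two posets in question.

In (a), the $G_m$ and the $P_x$, $x \in X$, generate. We have
$\RHom(P_x, G_m) = 0$ and
\[
\RHom(G_m, P_x) = \RHom_M(\Phi^{-1}P_m, k_{V_x}) = k_{V'_x}(m),
\]
naturally in $m$ and $x$. So they form a strongly exceptional
collection whose endomorphism algebra is the incidence algebra of
$X \cup_{V'} M$.

In (b), let $c$ be the new maximal point. The $G_m$ and $S_c[1]$
generate, and $\RHom(S_c, G_m) = 0$ since $S_c = P_c$. The sequence
$0 \to S_c \to I_c \to k_Z \to 0$ and the vanishing of
$\RHom(G_m,I_c)$ give
\[
\RHom(G_m, S_c[1]) = \RHom_M(\Phi^{-1}P_m, k_Z) = k_U(m),
\]
naturally in $m$. We conclude in the same way.
\end{proof}

\subsection{Cones on acyclic polyhedra}
Given an acyclic polyhedron $A$, let $N$ be a triangulated regular
neighborhood of $A$ in some $\mathbb{R}^n$. It is an orientable
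manifold with boundary, homotopy equivalent to $A$. We identify
simplicial complexes with their posets of nonempty faces.

\begin{lemma}
\label{l:wedge}
If $K$ is connected and $A$ is acyclic, then
$K \approx K \vee \Sigma A$.
\end{lemma}
\begin{proof}
Let $N^\circ \subseteq N$ be the open set of interior faces.
By~\eqref{e:open} and~\eqref{e:serre}, the stalks of $\nu k_N$ in
$\Db(N)$ are the local chain complexes $C_*(N, N \sm U_w)$, with the
usual maps between them. Since $N$ is orientable,
$\nu k_N \simeq k_{N^\circ}[n]$.

Let $M$ be obtained from $N$ by adding a least element $0$, and let
$j : N \to M$ be the inclusion. Then $\nu P_0 = S_0$. Applying $\nu$ to
$0 \to j_! k_N \to P_0 \to S_0 \to 0$ gives a triangle
\[
j_* k_{N^\circ}[n] \longrightarrow S_0 \longrightarrow \nu S_0 .
\]
The stalk of $\nu S_0$ at $0$ is dual to
$\RHom(S_0,P_0) = \widetilde{C}^*(N)[-1]$, which vanishes. Hence
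$\nu^2 P_0 \simeq k_{N^\circ}[n+1]$.

Choose a poset $X \simeq K$ and a minimal element $c \in X$. Put
$V_c = M$, $V'_c = N^\circ$, and $V_x = V'_x = \emptyset$ for
$x \neq c$. By Lemma~\ref{l:glue}(a), $X \cup_V M \sim X \cup_{V'} M$.
As $M$ is contractible and $N^\circ \simeq A$, these posets have the
homotopy types of $K$ and $K \vee \Sigma A$.
\end{proof}

The autoequivalence in the following lemma is, up to shift, the Serre
functor followed by the twist~\cite{SeidelThomas01} along $k_M$. We
construct it directly.

\begin{lemma}
\label{l:twist}
Let $M$ be a closed triangulated manifold with the homology of a sphere
over $k$. Then $\Db(M)$ has an autoequivalence taking $P_x$ to
$k_{M \sm \bar{x}}$ for all $x \in M$, compatibly with the inclusions.
\end{lemma}
\begin{proof}
By duality, the complement $M \sm \bar{x}$ of a closed simplex is
acyclic. By~\eqref{e:open},
\[
\RHom(k_{M \sm \bar{x}}, k_{M \sm \bar{y}}) =
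C^*(M \sm \bar{x}, \bar{y} \sm \bar{x}).
\]
If $y \leq x$ then $\bar{y} \sm \bar{x}$ is empty, and this complex is
$k$, spanned by the inclusion. Otherwise $\bar{y} \sm \bar{x}$ has a
greatest element and the complex vanishes. We thus have a strongly
exceptional collection with endomorphism algebra $kM$.

To see that it generates, suppose $\RHom(G, k_{M \sm \bar{x}}) = 0$ for
all $x$. Then $\RHom(G,k_M) \to \RHom(G,I_x)$ is invertible for all
$x$. Dually, every stalk of $G$ maps isomorphically to the homotopy
colimit $H$ of $G$. So $G$ is constant with value $H$, and
$H \simeq H \otimes C_*(M)$. Since $M$ is not acyclic, $H = 0$.
\end{proof}

\begin{prop}
\label{p:cone}
Let $A \to K$ be any map from an acyclic polyhedron to a connected one.
Then $K \approx K \cup CA$.
\end{prop}
\begin{proof}
Let $M = \partial(N \times [0,1])$ be the double of $N$. It bounds an
acyclic orientable manifold, so it has the homology of a sphere over
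$k$. Triangulate it so that $N$ is a subcomplex missing a vertex $y_0$.
The map $N \simeq A \to K$ extends to $M$, since $M$ retracts onto $N$.
Using a mapping cylinder, we may assume that $K$ is a simplicial
complex containing $M$, and that the given map is the inclusion of $N$.

Let $X$ be any poset containing $M$ as a closed subset. Define families
in a second copy $M'$ of $M$ by
\[
V_x = U_x, \quad V'_x = M \sm \bar{x} \quad (x \in M), \qquad
V_x = V'_x = \emptyset \quad (x \notin M).
\]
Put $X^\sharp = X \cup_{V'} M'$. By Lemmas~\ref{l:twist}
and~\ref{l:glue}(a), $X \cup_V M' \sim X^\sharp$. The poset
$X \cup_V M'$ is $X$ with a cylinder attached along one of its ends,
and it deformation retracts onto $X$. Hence $X \approx X^\sharp$.

We apply this twice: to $K$, and to the poset $K_1 \simeq K \cup CA$
obtained from $K$ by adding a maximal point above $N$. The poset
$K_1^\sharp$ is $K^\sharp$ with a cone attached along $N$. In
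$K^\sharp$, every element of $N$ lies below the copy of $y_0$ in $M'$,
so the inclusion $N \to K^\sharp$ is null-homotopic. Since $K^\sharp$
is connected, Lemma~\ref{l:wedge} gives
\[
K \cup CA \approx K_1^\sharp \simeq K^\sharp \vee \Sigma A \approx
K^\sharp \approx K . \qedhere
\]
\end{proof}

\subsection{The rational homotopy type}

\begin{cor}
\label{c:local}
If $K, K'$ are simply connected and $K_{(p)} \simeq K'_{(p)}$, then
$K \approx K'$.
\end{cor}
\begin{proof}
Combine Lemma~\ref{l:moore} with Proposition~\ref{p:cone}.
\end{proof}

Together with Proposition~\ref{p:char0}, this gives:

\begin{theorem}
\label{t:rational}
Let $k = \bQ$ and let $K, K'$ be simply connected polyhedra. Then
$K \approx K'$ if and only if $K$ and $K'$ have the same rational
homotopy type.
\end{theorem}

\section{Derived equivalences via the Serre functor}

In characteristic $p$ there is a gap between Theorem~\ref{t:stable} and
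Corollary~\ref{c:local}, which we now close for double suspensions. It
is natural to expect that only stable information survives there, since
the Hochschild complex is an $E_2$-algebra, and the cochains of a
double suspension form a trivial $E_2$-algebra~\cite{HeutsLand}. This
observation is not used in the proofs.

\subsection{Moves}
Let $V$ be a family in a poset $Q$, indexed by a poset $L$, whose
members are not all empty. Left Kan extension from $L$ to $L \cup_V Q$,
followed by restriction to $Q$, is a functor
$\varphi : \Db(L) \to \Db(Q)$ with $\varphi P_x = k_{V_x}$. We call
such functors \emph{thin}. The functors $f_!$, $f^*$ and $g^* f_!$ are
thin, for order preserving maps $f$ and $g$, whenever they are nonzero.

We say that $\varphi$ is \emph{fully faithful at $G$} if
$\RHom(G,H) \to \RHom(\varphi G, \varphi H)$ is invertible for all $H$.
If $\varphi$ has a fully faithful left adjoint $\lambda$, then it is
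fully faithful at every object in the image of $\lambda$.

\begin{defn}
Consider pairs $(L,G)$, where $L$ is a bounded poset and
$G \in \Db(L)$ is taken up to isomorphism and shift. A \emph{move}
$(L,G) \to (L',G')$ consists of a bounded poset $Q$ and thin functors
\[
\Db(L) \xrightarrow{\ \varphi\ } \Db(Q) \xleftarrow{\ \psi\ } \Db(L')
\]
such that $\varphi$ is fully faithful at $G$, $\psi$ is fully faithful,
and $\nu \varphi G \simeq \psi G'$ up to shift.

We write $\Rightarrow$ for a finite sequence of moves, and
$\Leftrightarrow$ if there are such sequences in both directions.
\end{defn}

Taking $\varphi = \psi = \Id$ gives a move $(L,G) \to (L,\nu G)$. The
main point is that this move can be undone.

\begin{lemma}
\label{l:nu}
$(L,G) \Leftrightarrow (L,\nu G)$ for every pair $(L,G)$.
\end{lemma}
\begin{proof}
Let $B$ be the Boolean lattice of subsets of $L$. As $\nu^3$ is a shift
on $\Db(B)$, the lemma holds for $B$.

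Define $c : B \to L$ by $c(\emptyset) = 0$, $c(S) = \max S$ if $S$ is a
nonempty chain, and $c(S) = 1$ otherwise. The preimage of an interval
$[x,1]$ has a greatest element. For $y \neq 1$, the preimage of $[x,y]$
is contracted by $S \subseteq S \cup \{y\} \supseteq \{y\}$. By
Lemma~\ref{l:pullback}, $c^*$ is fully faithful.

By~\eqref{e:serre}, $c_!$ has the fully faithful left adjoint
$\lambda = \nu^{-1} c^* \nu$. Therefore the thin functor $c^* c_!$ is
fully faithful at $\nu^{-1} c^* G = \lambda(\nu^{-1} G)$, and takes
this object to $c^* \nu^{-1} G$. We obtain
\begin{multline*}
(L,G) \to (B, \nu c^* G) \Rightarrow (B, \nu^{-1} c^* G)
\to (B, \nu c^* \nu^{-1} G) \\
\Rightarrow (B, \nu^{-1} c^* \nu^{-1} G) \to (L, \nu^{-1} G),
\end{multline*}
where the three single moves are given by
$(\varphi,\psi) = (c^*,\Id)$, $(c^* c_!, \Id)$ and $(\Id, c^*)$.
\end{proof}

\begin{cor}
\label{c:moves}
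Let $L, L'$ be bounded posets. Then $(L,G) \Leftrightarrow (L',\Psi G)$
for all $G$, if $\Psi$ is any of the following:
\begin{enumerate}
\item[(a)] a thin fully faithful functor;
\item[(b)] the functor $e_*$, for an embedding $e : L \to L'$;
\item[(c)] the functor $\theta$ of~\eqref{e:theta}, when
$L = L' = L_1 \times \two$.
\end{enumerate}
\end{cor}
\begin{proof}
In (a) there are moves $(L,G) \to (L',\nu\Psi G)$ and
$(L',\nu^{-1}\Psi G) \to (L,G)$, and we use Lemma~\ref{l:nu}. Part (b)
follows, since $e_* = \nu e_! \nu^{-1}$.

For (c), choose an embedding $e$ of $L_1$ into a product $T$ of chains
with three elements. The functor $(e \times \Id)_!$ is thin and fully
faithful, and it commutes with $\theta$. So we may assume $L_1 = T$.
Now $\nu^4$ is a shift on $\Db(T)$ and $\nu^3$ is a shift on
$\Db(\two)$. Hence $\theta$ agrees with $\nu^{-4}$ on
$\Db(T \times \two)$ up to shift, and Lemma~\ref{l:nu} applies.
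\end{proof}

\subsection{From moves to posets}

\begin{prop}
\label{p:transport}
Let $Z, U$ be nonempty posets with
$(\wh{Z}, k_Z) \Rightarrow (\wh{U}, k_U)$. Then there are posets
$X \sim Y$ with $X \simeq \Sigma Z$ and $Y \simeq \Sigma U$.
\end{prop}
\begin{proof}
We ignore shifts throughout. By Lemma~\ref{l:nu} there is a sequence of
moves
\[
(\wh{Z}, \nu k_Z) = (L_1,G_1) \to \dots \to (L_n,G_n) =
(\wh{U}, \nu^{-1} k_U).
\]
Denote the data of the move ending at $L_t$ by
$Q_t, \varphi_t, \psi_t$.

We prolong the sequence at both ends. At the beginning, put
$L_0 = Z \cup \{1\}$, $G_0 = k_Z$ and $Q_1 = \wh{Z}$. Let $\varphi_1$
be the extension by zero from the open subset $L_0$ of $\wh{Z}$, and
let $\psi_1 = \Id$. At the end, put $Q_{n+1} = \{0\} \cup U$ and
$\varphi_{n+1} = e^*$, where $e$ is the closed embedding of $Q_{n+1}$
in $\wh{U}$. Then $G_n = \nu^{-1} e_* k_U = e_! \nu^{-1} k_U$. So
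$\varphi_{n+1}$ is fully faithful at $G_n$, and
$\nu \varphi_{n+1} G_n = k_U$.

Let $M$ be the disjoint union of all the $L_t$ and $Q_t$, arranged in a
zigzag
\[
L_0 < Q_1 > L_1 < Q_2 > \dots > L_n < Q_{n+1},
\]
where the relations between neighbors are those of the families
defining $\varphi_t$ and $\psi_t$. Each $L_t$ is closed in $M$ and each
$Q_t$ is open. In particular, $Z \subseteq L_0$ is closed and
$U \subseteq Q_{n+1}$ is open.

We show that $M$ is contractible. The first pair of neighbors has a
greatest element and the last pair has a least one. For any other pair
$L \cup_V Q$ we have $0_L < 1_Q$. Its order complex is the union of the
two cones formed by the elements $\geq 0_L$ and by the elements
$\leq 1_Q$. These meet in the interval $[0_L,1_Q]$, so the pair is
contractible. Every chain of $M$ lies in some pair, and consecutive
pairs meet in a bounded poset. Hence $M$ is contractible.

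Next we follow the orbit of $k_Z$ under the Serre functor of $M$. Fix
$t$, and let $i : L_t \to M$ and $j : Q_{t+1} \to M$ be the inclusions.
The object $i_! G_t$ is supported on $Q_t \cup L_t \cup Q_{t+1}$, where
$Q_0 = \emptyset$. Define $T_t$ by the triangle
\[
j_! \varphi_{t+1} G_t \longrightarrow i_! G_t \longrightarrow T_t .
\]
Thus $T_t$ is the restriction of $i_! G_t$ to $Q_t \cup L_t$, extended
by zero, and $T_0 = k_Z$. Put $H = \nu \varphi_{t+1} G_t$. Applying
$\nu$ we get a triangle
\[
j_* H \longrightarrow i_* \nu G_t \longrightarrow \nu T_t .
\]
The middle term is supported on $L_t$. For $x \in L_t$, the stalk of
$\nu T_t$ at $x$ is dual to the fiber of
\[
\RHom(G_t, P_x) \longrightarrow
\RHom(\varphi_{t+1} G_t, \varphi_{t+1} P_x),
\]
which vanishes because $\varphi_{t+1}$ is fully faithful at $G_t$.
Therefore $\nu T_t$ is the restriction of $j_* H$ to the convex subset
$Q_{t+1} \cup L_{t+1}$, extended by zero.

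For $t = n$ there is no $L_{t+1}$, and we get $\nu T_n \simeq k_U$. For
$t < n$ we have $H \simeq \psi_{t+1} G_{t+1} = j^* T_{t+1}$. Consider
the unit $T_{t+1} \to j_* j^* T_{t+1}$. It is invertible on $Q_{t+1}$,
and at $x \in L_{t+1}$ it is the map
\[
\RHom(P_x, G_{t+1}) \longrightarrow
\RHom(\psi_{t+1} P_x, \psi_{t+1} G_{t+1}),
\]
which is invertible as well. Hence $\nu T_t \simeq T_{t+1}$.

We conclude that $\nu^{n+1} k_Z \simeq k_U$. Let $X$ be $M$ with a
maximal point above $Z$, and let $Y$ be $M$ with a minimal point below
$U$. Then $X \sim Y$ by Lemma~\ref{l:glue}(b). As $M$ is contractible,
$X \simeq \Sigma Z$ and $Y \simeq \Sigma U$.
\end{proof}

\subsection{Double suspensions}
Let $C$ be a poset with $\dim \widetilde{\hh}^m(C) = 1$.
By~\eqref{e:ext}, there is a nonzero morphism $S_0 \to S_1[m+2]$ in
$\Db(\wh{C})$, unique up to a scalar. Let $F_m(C)$ be the pair
consisting of $\wh{C}$ and the cone of this morphism. By uniqueness,
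the image of this cone under a fully faithful functor is determined by
the images of $S_0$ and $S_1$.

\begin{lemma}
\label{l:point}
Let $C' = C \cup \{x\}$, where the set of elements of $C$ below $x$, or
the set of those above $x$, is acyclic. Then
$F_m(C) \Leftrightarrow F_m(C')$.
\end{lemma}
\begin{proof}
Let $e : \wh{C} \to \wh{C'}$ be the inclusion. In the first case,
$e_! S_1 = S_1$ since $S_1 = P_1$. By~\eqref{e:open}, the stalk of
$e_! S_0$ at $x$ is the cone of $C_*(C_{<x}) \to k$, which is zero.
Hence $e_! S_0 = S_0$. Dually, in the second case $e_*$ preserves $S_0$
and $S_1$. Now apply Corollary~\ref{c:moves}.
\end{proof}

\begin{lemma}
\label{l:susp}
$F_m(C) \Leftrightarrow F_{m+1}(C^+)$.
\end{lemma}
\begin{proof}
Let $j$ be the inclusion of $\wh{C} \sm \{0\}$ in $\wh{C}$, and define
$\varphi : \Db(\wh{C}) \to \Db(\wh{C} \times \two)$ by
$\varphi G = (j_! j^* G \to G)$. It takes $P_x$ to the constant sheaf
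on $(U_x \times \two) \sm \{(0,0)\}$, and it is thin. It is fully
faithful, because
$\RHom(j_! j^* G, j_! j^* H) \to \RHom(j_! j^* G, H)$ is invertible.

We have $\varphi S_0 = (0 \to S_0)$ and
$\varphi S_1 = (S_1 \xrightarrow{=} S_1)$. By~\eqref{e:theta},
$\theta\varphi S_0 = S_{(0,0)}[-1]$ and
$\theta\varphi S_1 = S_{(1,1)}$. The claim follows from
Corollary~\ref{c:moves}.
\end{proof}

\begin{lemma}
\label{l:bridge}
Let $A$ be a connected poset and let $A_* = A \sqcup \{*\}$, with $*$
incomparable to the elements of $A$. Then
$F_0(A_*) \Leftrightarrow (\wh{A^+}, k_{A^+})$.
\end{lemma}
\begin{proof}
Define $\rho : \wh{A} \times \two \to \wh{A_*}$ by
\[
\rho(x,1) = x, \qquad \rho(1,0) = *, \qquad
\rho(x,0) = 0 \quad (x \neq 1).
\]
The preimage of every interval has a least or a greatest element, so
$\rho^*$ is fully faithful. We have
$\rho^* S_0 = (k_{\{0\} \cup A} \to S_0)$ and
$\rho^* S_1 = (0 \to S_1)$. Hence
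\[
\theta\rho^* S_0 = (k_A \to k_{\{0\} \cup A}) =
k_{A^+ \sm \{(1,0)\}}, \qquad
\theta\rho^* S_1 = S_{(1,0)}[-1].
\]
As $A^+$ is connected, the sequence
\[
0 \to S_{(1,0)} \to k_{A^+} \to k_{A^+ \sm \{(1,0)\}} \to 0
\]
does not split. So $\theta\rho^*$ takes the cone of the nonzero
morphism $S_0 \to S_1[2]$ to $k_{A^+}[1]$, and
Corollary~\ref{c:moves} applies.
\end{proof}

\begin{theorem}
\label{t:double}
For connected polyhedra $A$ and $A'$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are posets $X \sim Y$ with $X \simeq \Sigma^2 A$ and
$Y \simeq \Sigma^2 A'$.
\item[(ii)] $\Sigma^2 A \approx \Sigma^2 A'$.
\item[(iii)] $A$ and $A'$ are stably $k$-equivalent.
\end{enumerate}
If $A$ and $A'$ are stably homotopy equivalent, then the posets in (i)
can be chosen to be derived equivalent over every field.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by
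Theorem~\ref{t:stable}.

Assume (iii), and represent $A$ and $A'$ by posets. Let $C$ and $C'$ be
obtained from $A_*$ and $A'_*$ by applying the operation $(-)^+$ a
large number $m \geq 2$ of times. Then $C \simeq \Sigma^m A \vee S^m$
and $C' \simeq \Sigma^m A' \vee S^m$ are simply connected, and there is
a $k$-equivalence from the first to the second. By
Lemmas~\ref{l:bridge} and~\ref{l:susp},
\[
(\wh{A^+}, k_{A^+}) \Leftrightarrow F_m(C), \qquad
(\wh{A'^+}, k_{A'^+}) \Leftrightarrow F_m(C').
\]

By Lemma~\ref{l:moore}(a), we pass from $C$ to $C'$ by homotopy
equivalences of simply connected posets and by attaching cones on
acyclic subcomplexes. Attaching such a cone amounts to adding a point
as in Lemma~\ref{l:point}. By Barmak and Minian~\cite{BarmakMinian08},
two posets whose order complexes are simply connected and homotopy
equivalent are related by adding and removing points $x$ for which the
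elements below $x$, or those above $x$, form a contractible poset.
Lemma~\ref{l:point} therefore gives
$F_m(C) \Leftrightarrow F_m(C')$. Now (i) follows from
Proposition~\ref{p:transport} with $Z = A^+$ and $U = A'^+$.

If $A$ and $A'$ are stably homotopy equivalent, no cones are needed.
The posets and families in all the moves can then be chosen
independently of $k$, and so can $X$ and $Y$.
\end{proof}

\subsection{Examples}

\begin{example}
The polyhedra $\Sigma^2 \mathbb{C}P^2$ and $S^4 \vee S^6$ are
suspensions with the same Betti numbers, so their cochain algebras are
quasi-isomorphic over every field. By Theorem~\ref{t:double}, they are
realized by derived equivalent posets if and only if $p \neq 2$. In
characteristic $2$ they are separated by $Sq^2$.
\end{example}

The next example shows that Theorem~\ref{t:stable} becomes false if the
word ``stably'' is omitted, even for simply connected posets.

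\begin{example}
The Whitehead square $w = [\iota,\iota] \in \pi_{21}(S^{11})$ has
order~$2$~\cite{Adams60}. Since $S^{11}$ carries two independent vector
fields, $w$ is a double suspension~\cite{James57}, say
$w = \Sigma^2\beta$. The suspension of a Whitehead product is zero, so
$S^9 \cup_\beta e^{20}$ is stably homotopy equivalent to
$S^9 \vee S^{20}$. By Theorem~\ref{t:double} there are posets
\[
X \simeq S^{11} \cup_w e^{22}, \qquad Y \simeq S^{11} \vee S^{22}
\]
which are derived equivalent over every field. They are not homotopy
equivalent, even after localization at $2$: otherwise the bottom sphere
of $X$ would be a $2$-local retract, forcing $w = 0$.
\end{example}

\end{document}
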